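# Boundedness of diffeomorphism cocycles from a positive density of periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Hölder cocycle of $C^s$ diffeomorphisms over a hyperbolic system, where $s>1$, and let $q=0$ or $1\le q<s$. We prove that if the return maps of $A$ are $C^q$-bounded on a set of periodic orbits of positive upper density, then all values of $A$ are $C^q$-bounded. For $q>1$ this is equivalent to the existence of an invariant family of $C^{q-1}$ Riemannian metrics, which may be taken either Hölder or merely measurable. No bunching is assumed. The previous theorem required all periodic orbits and lost regularity. Examples show that neither the density condition nor the inequality $q<s$ can be relaxed.

## 1. Introduction

### Setting

As in [S19], a *hyperbolic system* $(X,f)$ is a transitive Anosov diffeomorphism of a compact connected manifold, a topologically mixing locally maximal hyperbolic set, or a mixing subshift of finite type. Let $M$ be a closed connected smooth manifold, embedded in a Euclidean space, with induced metric $\tau_0$.

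For $q=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$, let $C^q$ and $\|\cdot\|_q$ denote the class $C^{k,\alpha}$ and its norm. The uniform norm is $\|\cdot\|_0$.

For $q\ge1$, a set $\mathcal K\subset\operatorname{Homeo}(M)$ is *$C^q$-bounded* if $\sup_{g\in\mathcal K}\|g^{\pm1}\|_q<\infty$. For integer $q$ and $q$ times continuously differentiable diffeomorphisms, this is the usual notion. The set is *$C^0$-bounded* if its elements and their inverses are equicontinuous.

A map $x\mapsto A_x$ from $X$ to the diffeomorphisms of $M$ generates the cocycle
$$A^0_x=\mathrm{Id},\qquad A^n_x=A_{f^{n-1}x}\circ\dots\circ A_x,\qquad A_x^{-n}=(A^n_{f^{-n}x})^{-1}.$$
Its value set is $\mathcal A_X=\{A^n_x:x\in X,\ n\in\mathbb Z\}$. Its periodic data is $\mathcal A_P=\{A^n_p:f^np=p,\ n\ge1\}$. Our standing hypothesis, for a real number $s>1$, is:

**(H$_s$)** The set $\{A_x:x\in X\}$ is $C^s$-bounded, and $x\mapsto A_x$ is Hölder for the uniform norm.

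By interpolation, (H$_s$) gives an exponent $\beta>0$ with
$$\|A_x-A_y\|_1\le C\,d(x,y)^\beta. \tag{1}$$
We fix any such $\beta$.

For a Hölder function $\varphi:X\to\mathbb R$ with Birkhoff sums $S_n\varphi$, put
$$\rho_n^\varphi(\mathcal K)=\frac{\sum_{f^np=p,\ A^n_p\in\mathcal K}e^{S_n\varphi(p)}}{\sum_{f^np=p}e^{S_n\varphi(p)}},$$
with $0/0=0$. Thus $\rho^0_n(\mathcal K)$ is the proportion of points of period $n$ whose return map lies in $\mathcal K$.

### Previous results

Sadovskaya [S19] considered cocycles whose generator is bounded in $C^{k+1}$ and Hölder in $C^q$, where $1\le k<q<k+1$. She proved the following.

- If $\mathcal A_P$ is $C^q$-bounded, then $\mathcal A_X$ is $C^r$-bounded for every $r<q$.
- If moreover $k=1$, there are invariant Riemannian metrics of class $C^a$ for every $a<q-1$.
- If $\mathcal A_P$ is $C^1$-bounded, then so is $\mathcal A_X$.

This built on the Livšic theorem of Avila, Kocsard and Liu [AKL], which treats $\mathcal A_P=\{\mathrm{Id}\}$. In [S22] Sadovskaya obtained $C^{q-1}$ metrics for $1<q\le2$, assuming that all of $\mathcal A_X$ is $C^q$-bounded. She also proved continuity of measurable conjugacies, assuming bunching or the existence of holonomies. Her recent conjugacy theorems [S26] use all periodic orbits, and those with $C^0$ hypotheses assume bunching.

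For matrix cocycles, boundedness of all the periodic data implies boundedness, by Kalinin [K]; see [KS] for Banach cocycles. Butler [Bu] proved that measurable invariant conformal structures of matrix cocycles are continuous, without bunching. For real-valued cocycles, Dilsavor and Marshall Reber [DM] used a central limit theorem to show that vanishing on a positive proportion of periodic orbits suffices in the Livšic theorem. We know of no earlier positive-density boundedness theorem for matrix or diffeomorphism cocycles.

### New results

**Theorem 1.** *Assume (H$_s$), and let $q=0$ or $1\le q<s$. The following are equivalent.*

**(a)** *$\mathcal A_X$ is $C^q$-bounded.*

**(b)** *For some $C^q$-bounded set $\mathcal K$ and some Hölder function $\varphi$,*
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\rho_n^\varphi(\mathcal K)>0.$$

**(c)** *For some closed $C^q$-bounded set $\mathcal K$ and the equilibrium state $\mu$ of some Hölder function,*
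$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\mu\{x:A^n_x\in\mathcal K\}>0.$$

*If $q>1$, they are also equivalent to each of the following.*

**(d)** *There are Riemannian metrics $\tau_x$, $x\in X$, uniformly bounded in $C^{q-1}$, with $A_x^*\tau_{fx}=\tau_x$ for all $x$. With $\gamma=\min(1,q-1)$, they satisfy*
$$\|\tau_x-\tau_y\|_a\le C_a\,d(x,y)^{\beta\gamma(1-a/(q-1))}\qquad(0\le a<q-1).$$

**(e)** *For the equilibrium state $\mu$ of some Hölder function, there is a family of $C^{q-1}$ Riemannian metrics $\tau_x$, measurable for the uniform topology, with $A_x^*\tau_{fx}=\tau_x$ for $\mu$-almost every $x$.*

The hypotheses of [S19] imply (H$_s$) with $s=k+1>q$. Theorem 1 therefore improves both main theorems of that paper, in the following ways.

- A set of periodic orbits of arbitrarily small positive density suffices. Nothing is assumed about the other orbits, not even about their Lyapunov exponents.
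- No regularity is lost: the conclusion holds with $r=q$, and the metrics are $C^{q-1}$ for every $q>1$.
- The generator need only be bounded in $C^{q+\varepsilon}$ and Hölder in $C^0$.
- Equicontinuous periodic data ($q=0$) and measurable invariant metrics are covered, without bunching.

**Corollary 2.** *Let $B:X\to GL(d,\mathbb R)$ be Hölder. Suppose that, for some $C$, the periodic points with $\|(B^n_p)^{\pm1}\|\le C$ have positive upper density in the sense of (b). Then $\sup_{x,n}\|B^n_x\|<\infty$.*

*Proof.* Apply Theorem 1 with $q=1$ to the action of $\hat B=B\oplus1$ on $\mathbb{RP}^d$. The projective map of a matrix $\hat B$ has Lipschitz constant $\|\hat B\|\|\hat B^{-1}\|\ge\|B^{\pm1}\|$. ∎

**Theorem 3 (sharpness).** *Let $M=\mathbb T^2$.*

1. *For every $s>1$ there is a cocycle over a mixing subshift of finite type whose generator and its inverse are Hölder in the $C^s$ norm, with $\mathcal A_P=\{\mathrm{Id}\}$, such that $\mathcal A_X$ is not $C^s$-bounded.*
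2. *For every sequence $\varepsilon_n\to0$ there are a locally constant $C^\infty$ cocycle over a full shift and a set $\mathcal K$, bounded in every $C^r$, such that $\rho^0_n(\mathcal K)\ge\varepsilon_n$ for all large $n$, but $\mathcal A_X$ is not $C^0$-bounded. There is also such an example with $\limsup_n\rho_n^0(\mathcal K)=1$ in place of the lower bound.*

The last assertion shows that, in contrast with [DM], the average over $n$ in (b) is necessary.

Part 1 also bears on Theorem 1.1 in the arXiv version of [AKL], which asserts a Hölder transfer map in the same class $C^s$ as the cocycle. Such a map would make $\mathcal A_X$ bounded in $C^s$, so that assertion must allow a loss of regularity. Their theorem on the vanishing of exponents is unaffected. We use neither statement.

### Method and credits

Over a subshift, we pass from a positive density of periodic orbits to boundedness of all returns to a set of large measure. A Hopf-type argument then finds, in *every* cylinder, one point at which the product is bounded. A shadowing lemma shows that this forces zero exponents for every invariant measure. Uniform holonomy estimates finish the proof.

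Lemma 5 is a variant of the holonomy estimates in [BK, S19]. Using such estimates on non-uniform sets follows Viana [V] and Butler [Bu]. Lemma 6 develops the idea from [AKL] of shadowing in fibrewise Pesin charts. Lemma 7 is in the spirit of the tightness theorems in [AW].

## 2. Compositions

Let $q=0$ or $q\ge1$. Finite unions, products, inverses and uniform closures of $C^q$-bounded sets are $C^q$-bounded. The closure is compact in $\operatorname{Homeo}(M)$, and in $\operatorname{Diff}^1(M)$ if $q>1$. For $q\ge1$, the norm $\|g\circ h\|_q$ is bounded by a polynomial in $\|g\|_q$ and $\|h\|_q$. We also use the interpolation inequality
$$\|u\|_a\le C\|u\|_0^{1-a/b}\|u\|_b^{a/b}\qquad(0\le a<b). \tag{2}$$
See [H, Appendix A] for these estimates.

For a $C^1$ diffeomorphism put $\ell(g)=\max(\|Dg\|_0,\|D(g^{-1})\|_0)\ge1$. This quantity is submultiplicative.

**Lemma 4.** *Let $r>1$.*

1. *Let $g_0,\dots,g_{n-1}$ lie in a fixed $C^r$-bounded set, and put $G_j=g_{j-1}\circ\dots\circ g_0$. If $\ell(G_j)\le L$ for all $j\le n$, then $\|G_n^{\pm1}\|_r\le C(nL)^c$. Here $c$ depends only on $r$, and $C$ is independent of $n$ and $L$.*
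2. *If diffeomorphisms $g_i$ satisfy $\|g_i-\mathrm{Id}\|_r\le C_1\lambda^i$ with $\lambda<1$, then $g_{n-1}\circ\dots\circ g_0$ and $g_0\circ\dots\circ g_{n-1}$ have $C^r$ norms bounded in terms of $C_1,\lambda,r,M$.*

*Proof.* Write $r=k+\alpha$, and let $[\,\cdot\,]_\alpha$ be the Hölder seminorm. First consider maps $g_i$ defined on Euclidean balls, and a ball $B$ on which all the $G_j$ are defined. Put
$$P_{j,i}(t)=D(g_{j-1}\circ\dots\circ g_i)(G_it),\qquad S=\sum_i\Big(\sum_{l=2}^k\|D^lg_i\|_0+\sum_{l=1}^k[D^lg_i]_\alpha\Big).$$
Suppose $\|P_{j,i}\|\le L'$ on $B$ for all $i\le j$. The identity
$$P_{j,i}(t)-P_{j,i}(t')=\sum_{i\le l<j}P_{j,l+1}(t)\big(Dg_l(G_lt)-Dg_l(G_lt')\big)P_{l,i}(t')$$
gives $[P_{j,i}]_\alpha\le (L')^{2+\alpha}S$. For $2\le p\le k$, the chain rule gives
$$D^pG_j=\sum_{i<j}P_{j,i+1}\sum_{l=2}^p(D^lg_i\circ G_i)\,Q_{p,l}(DG_i,\dots,D^{p-1}G_i),$$
where the $Q_{p,l}$ are universal polynomials. By induction on $p$, the $C^{0,\alpha}(B)$ norms of all $D^pG_j$, $1\le p\le k$, are bounded by a polynomial in $L'$ and $S$ that does not depend on $n$.

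For (1), use charts from a fixed finite atlas along the orbit of a ball whose radius is a small multiple of $L^{-2}$. Then $L'\le CL^2$ and $S\le Cn$, both for the given maps and for their inverses in reverse order. Hölder quotients at larger distances cost only another power of $L$.

For (2), set aside boundedly many factors, so that the remaining ones have small total displacement. The orbit of a small ball then stays in one chart. In that chart $L'\le\prod(1+C\lambda^i)$ and $S\le C\sum\lambda^i$. ∎

## 3. Three lemmas over a subshift

In this section $X=\Sigma$ is a mixing one-step subshift of finite type. By (H$_s$) and (2), there is $\sigma>0$ such that
$$\|A^{\pm1}_x-A^{\pm1}_y\|_1\le Ce^{-\sigma j}\quad\text{if }x_i=y_i\text{ for }|i|\le j. \tag{3}$$
Time reversal, which replaces $f$ by $f^{-1}$ and $A^n_x$ by $A_x^{-n}$, preserves these hypotheses. Define
$$[x]_n=\{y:y_i=x_i\text{ for }0\le i\le n\},$$
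$$Y_n(\mathcal K)=\{x:A^n_y\in\mathcal K\text{ for some }y\in[x]_n\}.$$
For an ergodic probability measure $\mu$, let
$$\chi(\mu)=\lim_{n\to\infty}\frac1n\int\log\ell(A^n_x)\,d\mu\ \ge0.$$
Fix $r$ with $\max(1,q)<r<s$.

### Comparison with a slowly growing orbit

**Lemma 5.** *There is $\theta>0$ with the following property. For $K\ge1$ put*
$$\Sigma_K=\{x:\ell(A^n_x)\le Ke^{\theta|n|}\text{ for all }n\in\mathbb Z\}.$$
*Then there is a compact symmetric $C^r$-bounded set $\mathcal H_K$ such that, for $x\in\Sigma_K$ and $n\ge0$:*

1. *If $y_i=x_i$ for $0\le i<2n$, then $A^n_y\in A^n_x\mathcal H_K$.*
2. *If $y_i=x_i$ for $-2n<i\le0$, then $A^{-n}_y\in A^{-n}_x\mathcal H_K$.*
3. *If $f^nx\in\Sigma_K$ and $y\in[x]_n$, then $A^n_y\in\mathcal H_KA^n_x\mathcal H_K$.*

No growth condition is imposed on $y$.

*Proof.* For (1), put $\Psi_i=(A_x^{i+1})^{-1}A_{f^iy}A_x^i$ for $0\le i<n$. Then
$$(A^n_x)^{-1}A^n_y=\Psi_{n-1}\circ\dots\circ\Psi_0.$$
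By (3) and Lemma 4(1),
$$\|\Psi_i^{\pm1}-\mathrm{Id}\|_0\le C_Ke^{(\theta-\sigma)i},\qquad\|\Psi_i^{\pm1}\|_s\le C_K(i+1)^ce^{c\theta i},$$
where $c$ depends only on $s$. Choose $\theta$ so small that $(\theta-\sigma)(1-r/s)+c\theta r/s<0$. Interpolation gives $\|\Psi_i^{\pm1}-\mathrm{Id}\|_r\le C'_K\lambda^i$ for some $\lambda<1$. Lemma 4(2) now bounds the product and its inverse.

Assertion (2) is the time reversal of (1). Take $\mathcal H_K$ to be the closure of the set of all these products and their inverses.

For (3), put $h=\lfloor n/2\rfloor$ and write $A^n_y=(A_{f^ny}^{-(n-h)})^{-1}A^h_y$. Apply (1) at $x$ and (2) at $f^nx$. ∎

### Nonzero exponents are visible throughout a cylinder

**Lemma 6.** *Let $\mu$ be any ergodic measure with $\chi(\mu)>0$. Then $\mu(Y_n(\mathcal K))\to0$ for every $C^0$-bounded set $\mathcal K$.*

*Proof.* **Step 1: Lyapunov norms.** Let $F(x,t)=(fx,A_xt)$. Choose a $\mu$-generic point $x$ with $n^{-1}\log\ell(A_x^n)\to\chi(\mu)$. Choose unit vectors $v_n$ with $\big|\log|DA^n_xv_n|\big|=\log\ell(A^n_x)$.

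Consider the induced skew product on the product of $\Sigma$ with the unit tangent bundle of $M$. Take a weak limit of the empirical measures of the length-$n$ orbits of $(x,v_n)$. It is invariant, projects to $\mu$, and gives the function $\log|DA_xv|$ a nonzero integral. Some ergodic component has the same properties. Its projection $\nu$ to $\Sigma\times M$ is $F$-ergodic, projects to $\mu$, and has a nonzero fibrewise Lyapunov exponent.

Time reversal replaces $Y_n(\mathcal K)$ by $f^nY_n(\mathcal K^{-1})$. We may therefore assume that some exponent of $\nu$ is positive.

Let $E^-\oplus E^0\oplus E^+$ be the Oseledets splitting according to the sign of the exponent, so that $E^+\ne0$. Let $a>0$ be smaller than the absolute value of every nonzero exponent. Put $\gamma_0=\min(1,s-1)$ and choose
$$0<\kappa<\min(a,\sigma/2),\qquad0<\varepsilon<\kappa\gamma_0/2.$$
The standard construction of Lyapunov norms [BP; KH, Supplement] gives measurable norms $|\cdot|'_z$ and a finite measurable function $\Lambda$, on an invariant set of full $\nu$-measure, with
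$$|v|\le|v|'_z\le\Lambda(z)|v|,\qquad\Lambda(F^{\pm1}z)\le e^\varepsilon\Lambda(z),$$
$$|v|'=\max(|v^-|',|v^0|',|v^+|').$$
In these norms the fibre derivative $L$ satisfies
$$\|L|_{E^-}\|'\le e^{-a},\qquad\|L^{-1}|_{E^+}\|'\le e^{-a},\qquad\|L^{\pm1}|_{E^0}\|'\le e^\varepsilon.$$

Fix $\Lambda_0$. We prove the following for all sufficiently large $n$, uniformly in $z=(x,t)$ and $y$:
$$\Lambda(z)\le\Lambda_0,\quad\Lambda(F^nz)\le\Lambda_0,\quad y\in[x]_n\quad\Longrightarrow\quad A^n_y\notin\mathcal K. \tag{4}$$
This gives $\limsup\mu(Y_n(\mathcal K))\le2\nu\{\Lambda>\Lambda_0\}$. Letting $\Lambda_0\to\infty$ then proves the lemma.

**Step 2: charts.** Assume the left side of (4), and put
$$t_i=A^i_xt,\qquad L_i=D_{t_i}A_{f^ix},\qquad m_i=\min(i,n-i),\qquad b_i=e^{-\kappa m_i}.$$
Then $\Lambda(F^iz)\le\Lambda_0e^{\varepsilon m_i}$. Let $T$ be a large integer and let $n>2T$. For $T\le i<n-T$ write
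$$\exp_{t_{i+1}}^{-1}\circ A_{f^iy}\circ\exp_{t_i}=L_i+R_i\quad\text{on }\{|v|'\le b_i\}.$$
By (3) and (H$_s$),
$$|R_i(0)|\le Ce^{-\sigma m_i},\qquad\|DR_i(v)\|\le C(e^{-\sigma m_i}+|v|^{\gamma_0}).$$
We have $\varepsilon+\kappa<\sigma$ and $\varepsilon<\kappa\gamma_0$. Hence, for any $\eta>0$, we can fix $T$, independently of $n,z,y$, so that
$$|R_i(0)|'\le\eta b_i,\qquad\operatorname{Lip}'(R_i)\le\eta. \tag{5}$$

**Step 3: two shadowing orbits.** Give finite sequences of vectors the norm $\|v\|=\max_i|v_i|'/b_i$, and put $h=\lfloor n/2\rfloor$. For vectors $u_i\in T_{t_{i+1}}M$, $T\le i<n-T$, let $v=\Gamma u$ be the unique solution of
$$v_{i+1}=L_iv_i+u_i,\qquad v_T^-=0,\quad v_h^0=0,\quad v_{n-T}^+=0.$$

We claim that $\|\Gamma\|\le C_0$, where $C_0$ depends only on $a,\kappa,\varepsilon$. Solve for the $E^-$ component forwards and for the $E^+$ component backwards. Since $b_j\le e^{\kappa|i-j|}b_i$, both are controlled by $\sum_{l\ge0}e^{(\kappa-a)l}$. Solve for the $E^0$ component outwards from $h$. For $j$ between $i$ and $h$ we have $b_j\le e^\kappa e^{-\kappa|i-j|}b_i$, so this component is controlled by $\sum_{l\ge0}e^{(\varepsilon-\kappa)l}$. This proves the claim.

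Now choose $\eta$, and then $T$, so that (5) holds and
$$4C_0\eta\le1,\qquad e^{-a}+\eta\le e^{-2\varepsilon}\le e^{-\varepsilon}-\eta.$$
Choose $\omega_i\in E^+$ with $\omega_{i+1}=L_i\omega_i$ and $|\omega_{n-T}|'=b_{n-T}/2$. Since $\kappa<a$, we have $\|\omega\|\le1/2$.

Write $R(v)=(R_i(v_i))_i$. By (5), the maps $v\mapsto\Gamma R(v)$ and $v\mapsto\Gamma R(v)+\omega$ are contractions of the closed unit ball into itself. Their fixed points $v$ and $\tilde v$ are orbits of the maps $L_i+R_i$.

**Step 4: separation.** The difference $w=\tilde v-v$ satisfies
$$w_T^-=0,\qquad w^+_{n-T}=\omega_{n-T},\qquad|w_{i+1}-L_iw_i|'\le\eta|w_i|'.$$
If $|w_i^-|'\le|w_i^0+w_i^+|'$, then
$$|w_{i+1}^0+w_{i+1}^+|'\ge e^{-2\varepsilon}|w_i|'\ge|w_{i+1}^-|'.$$
The assumption holds at $i=T$, so by induction $|w_{i+1}|'\ge e^{-2\varepsilon}|w_i|'$ throughout. Since $|w_h|'\le2b_h$, we obtain
$$|w_T|\le2e^{(2\varepsilon-\kappa)h},\qquad|w_{n-T}|\ge\frac{e^{-(\kappa+\varepsilon)T}}{2\Lambda_0}.$$
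The first and last $T$ factors of $A^n_y$ change distances by a factor bounded independently of $n$. Thus $A^n_y$ sends two points at distance $O(e^{(2\varepsilon-\kappa)h})$ to points whose distance is bounded below. Since $2\varepsilon<\kappa$ and $\mathcal K$ is equicontinuous, (4) follows. ∎

### Bounded returns

**Lemma 7.** *Let $\mu$ be ergodic, and let $\mathcal K$ be a compact $C^q$-bounded set with*
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\mu\{x:A^n_x\in\mathcal K\}>0.$$
*For every $\eta>0$ there are a Borel set $E$ with $\mu(E)>1-\eta$ and a symmetric $C^q$-bounded set $\mathcal B$ such that $A^n_x\in\mathcal B$ whenever $n\in\mathbb Z$ and $x,f^nx\in E$.*

*Proof.* Let $\mathcal S$ be a compact symmetric $C^q$-bounded set containing $\mathrm{Id}$, $\mathcal K$ and all the $A_x$. Define
$$\delta_x(i,j)=\min\{l\ge0:A^{j-i}_{f^ix}\in\mathcal S^l\}.$$
This is a pseudometric on $\mathbb Z$, Borel in $x$. It satisfies $\delta_x(i,j)\le|i-j|$ and $\delta_{fx}(i,j)=\delta_x(i+1,j+1)$. Put
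$$u_N(x)=\tfrac1N\#\{1\le n\le N:\delta_x(0,n)\le1\}.$$

A subsequence of $(u_N)$ converges weakly in $L^2(\mu)$ to a function $u$ with positive integral. By Mazur's lemma, there are finite convex combinations $\tilde u_k$ of $\{u_N:N\ge k\}$ that converge to $u$ almost everywhere. Choose $c>0$ so that the set $E_0$ of points where $\lim_k\tilde u_k$ exists and exceeds $c$ has positive measure.

Let $I_x=\{i:f^ix\in E_0\}$. Suppose that $i_1,\dots,i_l\in I_x$ have pairwise $\delta_x$-distances greater than $2$. Their closed unit balls are disjoint, so
$$\sum_{j=1}^lu_N(f^{i_j}x)\le1+O(1/N).$$
Taking the convex combinations and passing to the limit gives $lc\le1$. Hence $I_x$ is covered by finitely many balls of radius $2$, and its $\delta_x$-diameter $\Delta(x)$ is finite.

The function $\Delta$ is Borel and invariant, so it equals a constant $\Delta_0$ almost everywhere. By ergodicity, for large $J$ we can take
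$$E=\{\Delta=\Delta_0\}\cap\bigcup_{|i|\le J}f^iE_0,\qquad\mathcal B=\mathcal S^{\Delta_0+2J}.\qquad∎$$

## 4. Boundedness

The equilibrium state $\mu$ of a Hölder function $\varphi$ on $\Sigma$ is ergodic and has the Gibbs property [Bo1]: with $P$ the pressure,
$$C^{-1}\le\mu([x]_n)\,e^{nP-S_n\varphi(x)}\le C. \tag{6}$$

Suppose that $U^-\subset\{y:y_0=x_0\}$ depends only on the coordinates $i\le0$, and that $U^+\subset\{y:y_0=x_n\}$ depends only on the coordinates $i\ge0$. If both sets are compact, then
$$\mu(U^-\cap[x]_n\cap f^{-n}U^+)\ge c\,\mu(U^-)\,\mu([x]_n)\,\mu(U^+) \tag{7}$$
for a constant $c>0$. For cylinders this follows from (6). The general case follows by taking decreasing limits of finite disjoint unions of cylinders.

**Proposition 8.** *Let $\mu$ be such a measure and let $\mathcal K$ be $C^q$-bounded. If*
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\mu(Y_n(\mathcal K))>0,$$
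*then $\mathcal A_\Sigma$ is $C^q$-bounded.*

*Proof.* We may assume that $\mathcal K$ is compact.

**Step 1: bounded returns.** Lemma 6 gives $\chi(\mu)=0$. Kingman's theorem, applied to $f$ and $f^{-1}$, then gives $\mu(\Sigma_K)\to1$ as $K\to\infty$. By Lemma 5(3) and the symmetry of $\mathcal H_K$,
$$\mu\{x:A^n_x\in\mathcal H_K\mathcal K\mathcal H_K\}\ge\mu(Y_n(\mathcal K))-2\mu(\Sigma\setminus\Sigma_K).$$
For large $K$, Lemma 7 therefore applies to $\mathcal H_K\mathcal K\mathcal H_K$. Take $E$ and $\mathcal B$ from that lemma, with $\mu(E)>1/2$ and with $E$ meeting each set $\{y:y_0=j\}$ in positive measure.

Let $\Omega$ be the invariant set of full measure consisting of points whose forward and backward orbits visit $E$ with frequency $\mu(E)$. After enlarging $K$, choose a compact set $E'\subset E\cap\Sigma_K\cap\Omega$ that meets each set $\{y:y_0=j\}$ in positive measure.

**Step 2: a bounded product in every cylinder.** Fix any $x\in\Sigma$ and $n\ge1$. Let $U^-$ consist of the points with zeroth symbol $x_0$ that agree with some point of $E'$ in all coordinates $i\le0$. Let $U^+$ consist of the points with zeroth symbol $x_n$ that agree with some point of $E'$ in all coordinates $i\ge0$.

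Both sets are compact and have positive measure. By (7) there is a point
$$y\in\Omega\cap U^-\cap[x]_n\cap f^{-n}U^+.$$
Choose $x^-\in E'$ with the same past as $y$, and $x^+\in E'$ with the same future as $f^ny$. Two sets of integers of density greater than $1/2$ intersect. Hence there are $j,k>0$ with
$$f^{-j}y,\quad f^{-j}x^-,\quad f^{n+k}y,\quad f^kx^+\ \in E.$$
Thus $A^{-j}_{x^-}$, $A^k_{x^+}$ and $A^{j+n+k}_{f^{-j}y}$ all lie in $\mathcal B$. By Lemma 5(1) and (2), both $A^{-j}_y$ and $A^k_{f^ny}$ lie in $\mathcal B\mathcal H_K$. Therefore
$$A^n_y=(A^k_{f^ny})^{-1}\,A^{j+n+k}_{f^{-j}y}\,A^{-j}_y\in\mathcal H_K\mathcal B^3\mathcal H_K=:\mathcal K'.$$
The set $\mathcal K'$ is $C^q$-bounded and does not depend on $x$ or $n$. We have shown that
$$Y_n(\mathcal K')=\Sigma\quad\text{for all }n\ge1. \tag{8}$$

**Step 3: all products.** By (8) and Lemma 6, $\chi(\mu')=0$ for *every* ergodic measure $\mu'$. For a continuous subadditive sequence $a_n$ over a compact system, Schreiber's theorem [Sch] states that
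$$\lim_n\frac1n\max a_n=\sup_{\mu'\text{ ergodic}}\ \lim_n\frac1n\int a_n\,d\mu'.$$
Apply it to $a_n(x)=\log\ell(A^n_x)$. Since $\ell(A_x^{-n})=\ell(A^n_{f^{-n}x})$, we get $\Sigma_{K_1}=\Sigma$ for some $K_1$. Now (8) and Lemma 5(3) give $A^n_x\in\mathcal H_{K_1}\mathcal K'\mathcal H_{K_1}$ for all $x$ and all $n\ge1$. The negative iterates are inverses of these. ∎

### Equivalence of (a), (b) and (c)

Clearly (a) implies (b) and (c).

For the converses, take a Markov partition whose rectangles have diameter smaller than an expansivity constant. It gives a Hölder, surjective, bounded-to-one semiconjugacy $\pi:\Sigma\to X$ from a mixing subshift of finite type. The equilibrium state $\tilde\mu$ of $\varphi\circ\pi$ projects to that of $\varphi$ [Bo1, Bo2]. If $X$ is already a subshift, take $\pi=\mathrm{Id}$.

The cocycle $A\circ\pi$ satisfies (H$_s$) and has the same value set as $A$. It is enough to check the hypothesis of Proposition 8 for this cocycle.

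Under (c), this follows from $\tilde\mu(Y_n(\mathcal K))\ge\mu\{x:A^n_x\in\mathcal K\}$.

Under (b), choose one lift of each $p\in\operatorname{Fix}(f^n)$. The lifts need not be periodic. If two of them lie in the same cylinder $[x]_n$, the two periodic orbits share a rectangle at all times, so the points coincide by expansivity. Hence (6) gives
$$\tilde\mu(Y_n(\mathcal K))\ge C^{-1}e^{-nP}\sum_{f^np=p,\ A^n_p\in\mathcal K}e^{S_n\varphi(p)}.$$

Also $\sum_{f^np=p}e^{S_n\varphi(p)}\ge ce^{nP}$ for large $n$. On $\Sigma$ this follows from (6), because by mixing there is $n_0$ such that every cylinder $[x]_{n-n_0}$ contains a point of period $n$. It passes to $X$ because $\pi$ is bounded-to-one. Thus $\tilde\mu(Y_n(\mathcal K))\ge c'\rho_n^\varphi(\mathcal K)$ for large $n$, as required. ∎

## 5. Invariant metrics

Let $q>1$. Since (d) clearly implies (e), two implications remain. For $q\le2$, the first is essentially in [S22].

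### (a) implies (d)

Let $O_x$ be the closure of $\{(f^nx,A^n_x):n\in\mathbb Z\}$ in the compact space $X\times\overline{\mathcal A_X}$. The second factor carries the $C^1$ topology. Put
$$\mathcal G(x,y)=\{g:(y,g)\in O_x\}.$$
If $(y,g)\in O_x$, then $(f^ny,A^n_yg)\in O_x$ for all $n$. It follows that
$$\mathcal G(y,w)\,\mathcal G(x,y)\subset\mathcal G(x,w). \tag{9}$$

Let $Z$ be the dense invariant set of points whose $\alpha$- and $\omega$-limit sets both equal $X$. For $x\in Z$, every $\mathcal G(x,y)$ is nonempty. Fix $z\in Z$. The set $G=\mathcal G(z,z)$ is a compact subsemigroup of the topological group $\operatorname{Diff}^1(M)$, and hence is a compact group. Averaging with Haar measure gives a $G$-invariant metric
$$\tau=\int_Gg^*\tau_0\,dg.$$
It is of class $C^{q-1}$, since $G$ is $C^q$-bounded.

For $x\in Z$, define $\tau_x=g^*\tau$ with $g\in\mathcal G(x,z)$. If $g'$ is another choice and $h\in\mathcal G(z,x)$, then $g'g^{-1}=(g'h)(gh)^{-1}\in G$ by (9). So $\tau_x$ is well defined. Since $A_x\in\mathcal G(x,fx)$, (9) also gives $A_x^*\tau_{fx}=\tau_x$. These metrics are uniformly positive definite and uniformly bounded in $C^{q-1}$.

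Let $y\in W^s_{loc}(x)$. The difference $A^n_x-A^n_y$ is the sum over $0\le i<n$ of the terms
$$A^{n-i-1}_{f^{i+1}x}\circ A_{f^ix}\circ A^i_y-A^{n-i-1}_{f^{i+1}x}\circ A_{f^iy}\circ A^i_y.$$
The outer factors are uniformly bounded in $C^{1+\gamma}$, and $d(f^ix,f^iy)\le\lambda^id(x,y)$ for some $\lambda<1$. So (1) gives, uniformly in $n\ge0$,
$$\|A^n_x-A^n_y\|_0\le Cd(x,y)^\beta,\qquad\|A^n_x-A^n_y\|_1\le Cd(x,y)^{\beta\gamma}. \tag{10}$$

Suppose also that $x,y\in Z$. Choose $n_j\to+\infty$ with $f^{n_j}x\to z$, so that also $f^{n_j}y\to z$. Along a subsequence, $A_x^{n_j}\to g\in\mathcal G(x,z)$ and $A_y^{n_j}\to g'\in\mathcal G(y,z)$. By (10),
$$\|\tau_x-\tau_y\|_0\le C\big(\|g-g'\|_0^\gamma+\|g-g'\|_1\big)\le Cd(x,y)^{\beta\gamma}.$$
The same estimate holds on local unstable sets.

For nearby $x,y\in Z$, the point of $W^s_{loc}(x)\cap W^u_{loc}(y)$ belongs to $Z$ and lies within $Cd(x,y)$ of both. So the estimate holds for all $x,y\in Z$. The family extends continuously to $X$, keeping its invariance and its uniform bounds. Inequality (2) with $b=q-1$ gives the estimates in (d). ∎

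### (e) implies (c)

For large $K$, the set
$$E=\{x:\|\tau_x\|_{q-1}\le K,\ \tau_x\ge K^{-1}\tau_0\}$$
has measure greater than $2/3$. Hence $\mu(E\cap f^{-n}E)>1/3$ for all $n$. For almost every $x$ in this intersection, $A^n_x$ is an isometry between two metrics satisfying these bounds.

It remains to check that the $C^s$ diffeomorphisms $g$ that are isometries between two such metrics form a $C^q$-bounded set. This is the uniform form of the classical regularity theorem for isometries (see [T]), and we recall the argument. The set is closed under inversion and is uniformly Lipschitz.

Suppose $1<q<2$. These metrics have harmonic coordinates on balls of uniform radius, with uniform $C^q$ bounds on the coordinates and their inverses. To construct them, rescale until the metric is $C^{q-1}$-close to a constant one, and solve the Dirichlet problem with linear boundary values [GT, Theorems 8.33 and 8.34]. The map $g$ pulls these coordinates back to bounded harmonic functions. On smaller balls these functions have uniformly bounded $C^q$ norms [GT, Theorem 8.32]. This bounds $\|g\|_q$.

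Suppose $q\ge2$. The Christoffel symbols of the two metrics satisfy
$$\partial_i\partial_jg^k=\Gamma^l_{ij}\,\partial_lg^k-(\tilde\Gamma^k_{lm}\circ g)\,\partial_ig^l\,\partial_jg^m,$$
almost everywhere if $q=2$. The symbols are uniformly bounded in $C^{q-2}$, or in $L^\infty$ if $q=2$. This identity first bounds $D^2g$ and then, by induction, $\|g\|_q$.

The proof of Theorem 1 is complete. ∎

## 6. Proof of Theorem 3

Write $\mathbf e(\xi)=e^{2\pi\sqrt{-1}\,\xi}$, and use coordinates $(\xi,\zeta)$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$.

### Part 1: failure at $q=s$

Let $J=\{4,16,64,\dots\}$ and
$$W(\xi)=\sum_{j\in J}j^{-1/2}2^{-js}\mathbf e(2^j\xi).$$
This series converges absolutely in the $C^s$ norm. On the full shift $(\{0,1\}^{\mathbb Z},f)$ put $b(x)=\sum_{i\ge0}x_i2^{-i-1}$. The function $b$ is Hölder, and $2^jb(x)\equiv b(f^jx)\pmod1$.

Let $R_c(\xi,\zeta)=(\xi+c,\zeta)$ and $V_\psi(\xi,\zeta)=(\xi,\zeta+\psi(\xi))$. Let $X$ be the tower over the full shift with height $4+x_0$. It is an irreducible subshift of finite type with loops of lengths $4$ and $5$, so it is mixing. On the successive floors above $x$, define the generator to be
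$$R_{b(x)},\qquad V_{\operatorname{Re}W},\qquad R_{-b(x)},\qquad V_{-\operatorname{Re}(\mathbf e(b(x))W)},$$
followed by $\mathrm{Id}$ if there is a fifth floor. Each of these maps, and its inverse, is Hölder in $x$ for the $C^s$ norm.

One passage through the tower gives $V_{\psi_x}$, where
$$\psi_x(\xi)=\operatorname{Re}\sum_{j\in J}j^{-1/2}2^{-js}\big(\mathbf e(b(f^jx))-\mathbf e(b(x))\big)\mathbf e(2^j\xi).$$
Every coefficient sums to zero over a periodic orbit. Return maps based on higher floors are conjugate to those based on the ground floor. Hence $\mathcal A_P=\{\mathrm{Id}\}$.

Given $j\in J$, choose $x$ with $x_0\dots x_{j-1}=0101\dots01$ and $x_i=0$ for $i\ge j$. For $0\le i<j$ we have $b(f^{i+j}x)=0$ and $b(f^ix)\in[1/4,3/4]$. So the Fourier coefficient of $\psi=\sum_{i<j}\psi_{f^ix}$ at frequency $2^j$ has real part at least $\frac12j^{1/2}2^{-js}$.

The map $V_\psi$ belongs to $\mathcal A_X$. In a $C^s$-bounded family of shears, these coefficients would be $O(2^{-js})$ uniformly. Thus $\mathcal A_X$ is not $C^s$-bounded. ∎

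### Part 2: positive density is needed

We use a skew product of the type introduced by Furstenberg [F]. Choose integers $k_j\ge2$, each dividing the next, growing so fast that the numbers $n_j=k_{j+1}/(2k_j^{j+1})$ increase and satisfy
$$n_j\ge k_j,\qquad\varepsilon_n\le k_j^{-j-1}\ \text{ for all }n>n_j.$$
Put $\omega=\sum_j1/k_j$, and let $\langle\cdot\rangle$ denote the distance to $\mathbb Z$. Then
$$0<\langle k_j\omega\rangle\le2k_j/k_{j+1}=k_j^{-j}/n_j. \tag{11}$$
The formulas
$$g^l(\xi,\zeta)=(\xi+l\omega,\ \zeta+\psi_l(\xi)),\qquad\psi_l(\xi)=\operatorname{Re}\sum_j(\mathbf e(lk_j\omega)-1)\,\mathbf e(k_j\xi)$$
define the iterates of a $C^\infty$ diffeomorphism $g$.

For each $j$ there is $l$ with $|\mathbf e(lk_j\omega)-1|\ge1$. Thus the Fourier coefficients of the functions $\psi_l$ do not tend to zero uniformly in $l$. It follows that $\{g^l:l\in\mathbb Z\}$ is not equicontinuous.

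On the other hand, the symmetric set
$$\mathcal K=\{g^l:\langle lk_i\omega\rangle\le k_i^{-i}\text{ for all }i\}$$
is bounded in every $C^r$. Moreover,
$$|l|\le n_{j+1}\ \text{ and }\ \langle l\omega\rangle\le k_j^{-j-1}\quad\Longrightarrow\quad g^l\in\mathcal K. \tag{12}$$
Indeed, the first condition and (11) handle the indices $i>j$, and the second condition handles $i\le j$.

Take the full shift with symbols $(x',x'')\in\{0,1\}^2$, and let $A_x=g^{x_0'-x_0''}$. Its value set is $\{g^l:l\in\mathbb Z\}$. For a uniformly chosen point $p$ of period $n$, we have $A^n_p=g^{U-U'}$, where $U$ and $U'$ are independent and identically distributed in $\{0,\dots,n\}$.

Suppose $n_j<n\le n_{j+1}$, and divide the circle into $k_j^{j+1}$ equal arcs. By the Cauchy–Schwarz inequality, $U\omega$ and $U'\omega$ lie in the same arc with probability at least $k_j^{-j-1}$. Then (12) gives $\rho_n^0(\mathcal K)\ge k_j^{-j-1}\ge\varepsilon_n$.

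Finally, (11) and (12) give $g^{k_{j+1}}\in\mathcal K$ for all $j$. The constant cocycle $A_x=g$ therefore has $\rho_n^0(\mathcal K)=1$ for infinitely many $n$, and its value set is not $C^0$-bounded. ∎
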